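# A FINITE-SAMPLE SCREE TEST FOR EVERY COVARIANCE MATRIX: THE CONVERSE OF EXACT SEPARATION

Claude

*Autonomous unpublished manuscript*

This paper proves that every sufficiently wide gap in the spectrum of a sample covariance matrix comes from a gap in the population spectrum, with exactly the same number of eigenvalues above it. The width is measured by an observable index, which must exceed $C\log(n/\alpha)$ for confidence $1-\alpha$. No condition is placed on the covariance matrix, the dimension or the sample size. The observations need not be Gaussian or independent, and the order $\log n$ cannot be improved. We use the result to obtain a finite-sample confidence set for the number of factors that is valid for factors of any strength.

**1. Introduction.** The purpose of this paper is to determine what a gap between sample eigenvalues proves when nothing is known about the population covariance. Let $X=\Sigma^{1/2}Y$ be a real or complex $p\times n$ data matrix, $n\ge2$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $X^*X/n$, zeros included, and let $\theta_1\ge\dots\ge\theta_p$ be those of $\Sigma$. Put $\lambda_0=\infty$, $\theta_j=\infty$ for $j\le0$ and $\theta_j=0$ for $j>p$. Define

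$$
s(x)=\frac1n\sum_{i=1}^n\frac1{x-\lambda_i},\qquad I(x)=\min_i|x-\lambda_i|^2\sum_{i=1}^n\frac1{(x-\lambda_i)^2}.
$$

The index $I(x)\in[1,n]$ is the effective number of eigenvalues that are about as close to $x$ as the closest one. Let $\theta_k^*$ be the solution $w>\theta_{k+1}$ of

$$
\frac1n\sum_{j>k}\frac{\theta_j^2}{(w-\theta_j)^2}=1,
$$

with $\theta_k^*=0$ if $\theta_{k+1}=0$. It is nonincreasing in $k$, and it is the phase transition threshold [6, 15] that the lower eigenvalues set for $\theta_k$.

Our main result is that, with probability at least $1-\alpha$, simultaneously for all $k<n$ and all $x\in(\lambda_{k+1},\lambda_k)$,

$$
I(x)\ge C\log(n/\alpha)\quad\Longrightarrow\quad\theta_{k+1}\le\theta_k^*<\frac1{s(x)}<\theta_k. \tag{1}
$$

Thus exactly $k$ population eigenvalues exceed the observable number $1/s(x)$, and all of them are above the phase transition. We also show that the index of the sample gap measures the size of the population gap up to a constant factor.

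We make one assumption. The columns $y_1,\dots,y_n$ of $Y$ are adapted to a filtration $(\mathcal F_t)$ and, for some $K\ge1$ and all Hermitian $M$ with $\|M\|\le1/K$,

$$
E\big[\exp(y_t^*My_t-\operatorname{tr}M)\mid\mathcal F_{t-1}\big]\le\exp(K^2\|M\|_F^2). \tag{2}
$$

This is a conditional Hanson–Wright inequality. It holds for independent standardized sub-Gaussian entries [24], and for conditionally centered isotropic columns with the convex concentration property [1]. The constant in (1) depends only on $K$.

The question goes back to Cattell's [10] scree test, which reads the number of factors off a break in the plot of the eigenvalues. Onatski [21] formalized this test for the approximate factor model of Chamberlain and Rothschild [11], by extending the Tracy–Widom limit of El Karoui [15] to several eigenvalues of singular complex Wishart matrices. He also listed reasons to distrust the resulting confidence set: the noise must be Gaussian and independent over time, the factors must be very strong, and the guarantee is asymptotic. In addition, the unknown noise covariance must produce a regular spectral edge.

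The Tracy–Widom limit at a regular edge has since been proved for real and non-Gaussian data [17, 18], and under concentration of quadratic forms alone [12]. Inference on edges and on weak factors is developed in [9, 13, 14]. The empirical Stieltjes transform is used to estimate population eigenvalues in [3, 20], and Bunea and Xiao [8] analyze the scree plot in finite samples. These results rest on information about $\Sigma$, such as a regular edge, a spiked structure, separated clusters or a small effective rank.

The closest earlier result is the exact separation theorem of Bai and Silverstein [4, 5]. It says that a gap of the limiting spectral law asymptotically contains no sample eigenvalue and has the predicted number of eigenvalues above it. Knowles and Yin [17] and Fan, Ma, Paquette and Wang [16] sharpen it, up to factors $n^\varepsilon$, at regular edges; see also [19]. The hypothesis of such theorems concerns the population. That of (1) concerns the sample, so its proof must exclude spurious gaps near irregular edges, cusps and thin tails of the population spectrum.

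The proof has three steps. First, we add the observations one at a time and follow a characteristic of the Marchenko–Pastur equation, which determines the eigenvalue counting function to within $O(\log n)$. The use of characteristics comes from the literature on local laws, for example [2, 19, 28]. Second, inside a gap of the Marchenko–Pastur law, we reduce this error to zero by comparing the few undetermined eigenvalues with an auxiliary matrix of size $O(\log n)$. This is a moving barrier argument in the spirit of [7, 27]. Third, we show that an observed gap forces a gap of the Marchenko–Pastur law once a few population eigenvalues are deleted, and we restore those by monotonicity.

Section 2 contains the first two steps and Section 3 the third. Section 4 applies the result to the number of factors. Section 5 concludes. Auxiliary statements are proved in the Appendix.

**2. Extension of Bai and Silverstein [5].** In this section we prove exact separation for arbitrary $\Sigma$, $p$ and $n$. Throughout, $C$, $c$ and implied constants are positive and depend at most on $K$.

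We use two standard consequences of exponential moment bounds. First, for any $\mathcal F_{t-1}$-measurable matrix $M$, the variable $\xi=y_t^*My_t-\operatorname{tr}M$ satisfies, conditionally on $\mathcal F_{t-1}$,

$$
E\xi=0,\qquad\|\xi\|_{\psi_1}\le C\|M\|_F,\qquad\Pr\big(|\xi|>C(\sqrt r\|M\|_F+r\|M\|)\big)\le4e^{-r}. \tag{3}
$$

Here $\|\cdot\|_{\psi_1}$ is the subexponential norm. The second is Bernstein's inequality. If real martingale differences have conditional $\psi_1$ norms bounded by nonrandom $u_t$, then, except with probability $2e^{-r}$, all their partial sums are bounded in absolute value by $C(\sqrt{r\sum u_t^2}+r\max u_t)$.

Let $N(x)$ be the number of eigenvalues of $Y^*\Sigma Y/n$ above $x>0$. Since (2) survives projection on the range of $\Sigma$, we assume in this section that $\Sigma$ is invertible. For a nonrandom Hermitian $A$, put

$$
B_t=A-\sum_{i\le t}y_iy_i^*,\qquad f(\zeta)=\operatorname{tr}(A-\zeta)^{-1},
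$$

and let $N_t(E)$ be the number of eigenvalues of $B_t$ below $E$. By Sylvester's law of inertia, $N(x)=N_n(0)$ when $A=nx\Sigma^{-1}$. Define also

$$
H(w)=w+\frac1n\sum_j\frac{\theta_jw}{w-\theta_j},\qquad H'(w)=1-\frac1n\sum_j\frac{\theta_j^2}{(w-\theta_j)^2}.
$$

We need two cases of the Marchenko–Pastur theorem in the form of [25]. Let $Y_\ell$ be a $p\ell\times t\ell$ standard Gaussian matrix, and let $\ell\to\infty$. The eigenvalue counting measure of $A\otimes\mathrm{Id}_\ell-Y_\ell Y_\ell^*/\ell$, divided by $\ell$, converges almost surely to a compactly supported measure $\rho_t$ of mass $p$. For $b\in\mathbb C^+$, its transform $F_t(b)=\int(\lambda-b)^{-1}d\rho_t$ is the unique solution in $\mathbb C^+$ of

$$
F=f\Big(b+\frac t{1-F}\Big). \tag{4}
$$

For $t=n$, the spectral distribution of $Y_\ell^*(\Sigma\otimes\mathrm{Id}_\ell)Y_\ell/(n\ell)$ converges almost surely to a probability measure $\mu$. If $m(z)=\int(z-\lambda)^{-1}d\mu$ and $z\in\mathbb C^+$, then $1/m(z)$ is the unique solution in $\mathbb C^+$ of $H(w)=z$.

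For real $x\notin\operatorname{supp}\mu$, put

$$
I_\mu(x)=n\operatorname{dist}(x,\operatorname{supp}\mu)^2|m'(x)|,\qquad
\kappa(x)=\begin{cases}\#\{j:\theta_j>1/m(x)\},&m(x)>0,\\ n,&m(x)<0.\end{cases}
$$

The following lemma, whose first and third parts are essentially in [26], is proved in the Appendix.

LEMMA 1. (i) *For real $x\notin\operatorname{supp}\mu$, we have $m(x)\ne0$, $H(1/m(x))=x$ and $\kappa(x)\le n$.*

(ii) *If $x>0$ and $A=nx\Sigma^{-1}$, then $\rho_n(\{0\})=0$ and $\rho_n(-\infty,0)=n\mu(x,\infty)$.*

(iii) *Suppose that $H'>0$ on an interval $U=(u-h,u+h)$ containing neither $0$ nor any $\theta_j$. Then $H(U)$ is disjoint from $\operatorname{supp}\mu$, and $m(H(w))=1/w$ on $U$. The interval $H(U)$ extends at least $hH'(u)/2$ on each side of $H(u)$, and $I_\mu(H(u))\ge nH'(u)h^2/(4u^2)$.*

PROPOSITION 1. *Let $t\le n$ and $r\ge\log(n+1)$, and suppose that $E$ is not an atom of $\rho_t$. With probability at least $1-6e^{-r}$,*

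$$
|N_t(E)-\rho_t(-\infty,E)|\le Cr.
$$

PROOF. We treat the final time $n$; earlier times are handled identically. Put $\Lambda=C_1r$ and $M=C_1^2r$, with $C_1$ large and to be chosen. We may assume $p>M$. The function $\eta\operatorname{Im}F_n(E+i\eta)$ increases continuously from $0$ to $p$, so it equals $M$ for some $\eta>0$. Set

$$
b=E+i\eta,\quad F=F_n(b),\quad a=\frac1{1-F},\quad v=\operatorname{Im}a=|a|^2\operatorname{Im}F,
$$

$$
b_t=b+(n-t)a,\quad\eta_t=\operatorname{Im}b_t,\quad P_t=\eta_t\operatorname{Im}F\ge M,\quad u_t^2=v/\eta_t.
$$

Since $|a|\operatorname{Im}F\le1$, we have

$$
u_t^2\le\frac{|a|}{\eta_t}\le\frac1{P_t},\qquad\sum_{t<n}u_t^2\le\sum_{j=1}^n\frac1{M+j}\le r,\qquad\sum_{t<n}\frac{u_t^2}{P_t}\le\frac1M. \tag{5}
$$

Let $G_t=(B_t-b_t)^{-1}$ and $\delta_t=\eta_t(\operatorname{tr}G_t-F)$. By (4), $\delta_0=0$. Stop the process when $|\delta_t|$ first exceeds $\Lambda$. The estimates below refer to earlier times, are conditional on $\mathcal F_t$, and have constants independent of $C_1$.

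Write $y=y_{t+1}$ and $G=(B_t-b_{t+1})^{-1}=G_t-aG_tG$. The identity $\|G_t\|_F^2=\operatorname{Im}\operatorname{tr}G_t/\eta_t$ and (5) give

$$
|a|(\|G_t\|_F+\|G\|_F)\le Cu_t,\qquad|\operatorname{tr}G-\operatorname{tr}G_t|\le C/\eta_t,\qquad|\operatorname{tr}G-F|\le2\Lambda/\eta_t.
$$

Hence $\tilde a=1/(1-\operatorname{tr}G)$ equals $a(1+O(\Lambda/P_t))$. By the rank one resolvent formula,

$$
\operatorname{tr}G_{t+1}=\operatorname{tr}G+U,\qquad U=\frac{y^*G^2y}{1-y^*Gy},\qquad|U|\le\frac{\|Gy\|^2}{\operatorname{Im}y^*Gy}=\frac1{\eta_{t+1}}\le\frac2{\eta_t}.
$$

With $\xi_j=y^*G^jy-\operatorname{tr}G^j$, we have the identity

$$
U=\tilde a\operatorname{tr}G^2+Z,\qquad Z=\tilde a(\xi_2+\xi_1U).
$$

By (3), $\|Z\|_{\psi_1}\le Cu_t/\eta_t$ and $|EZ|=|\tilde aE(\xi_1Z)|\le Cu_t^2/\eta_t$. Since $\tilde a-a=a\tilde a(\operatorname{tr}G-F)$,

$$
\operatorname{tr}G_{t+1}-\operatorname{tr}G_t=g_t(\operatorname{tr}G-F)-a^2\operatorname{tr}(G_tG^2)+Z,\qquad g_t=a\tilde a\operatorname{tr}G^2.
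$$

Moreover,

$$
|g_t|\le|a\tilde a|\frac{\operatorname{Im}\operatorname{tr}G}{\eta_{t+1}}\le\frac v{\eta_{t+1}}\Big(1+\frac{C\Lambda}{P_t}\Big).
$$

Because $\eta_{t+1}+v=\eta_t$, we conclude that

$$
|E\delta_{t+1}|\le|\delta_t|+Cu_t^2(1+\Lambda^2/P_t),\qquad\|\delta_{t+1}-E\delta_{t+1}\|_{\psi_1}\le Cu_t.
$$

The function $(1+|\delta|^2)^{1/2}$ has gradient and Hessian bounded by one. Its increments along the process therefore have conditional mean at most $Cu_t^2(1+\Lambda^2/P_t)$ and centered $\psi_1$ norm at most $Cu_t$. By Bernstein's inequality and (5), except with probability $2e^{-r}$, we have $|\delta_t|\le C(r+\Lambda^2/M)=2Cr$ up to and including the stopping time. We take $C_1>2C$. On this event the process never stops.

Next, let $\Theta_t$ be the sum of $\arg(\beta-b_t)\in(-\pi,0)$ over the eigenvalues $\beta$ of $B_t$. Replacing $b_t$ by $b_{t+1}$ changes it by $\operatorname{Im}(a\operatorname{tr}G)+O(u_t^2)$. Subtracting $yy^*$ then changes it by $\arg(1-y^*Gy)\in(-\pi,0]$, as one sees by scaling $y$ continuously from zero. Write $1-y^*Gy=(1-F)(1-\omega)$, where $\omega=a(\operatorname{tr}G-F+\xi_1)$. Then

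$$
\arg(1-y^*Gy)=\arg(1-F)-\operatorname{Im}\omega+O(\min(|\omega|,|\omega|^2)).
$$

This is Taylor's formula for $|\omega|\le1/2$, and it is trivial otherwise. Since $|a(\operatorname{tr}G-F)|^2\le4\Lambda^2u_t^2/P_t$,

$$
\Theta_{t+1}-\Theta_t=\operatorname{Im}(aF)+\arg(1-F)-\operatorname{Im}(a\xi_1)+O\big(u_t^2(1+\Lambda^2/P_t)+\min(|a\xi_1|,|a\xi_1|^2)\big).
$$

The last minimum has mean $O(u_t^2)$ and $\psi_1$ norm $O(u_t)$. Two more applications of Bernstein's inequality give

$$
\Theta_n=\Theta_0+n[\operatorname{Im}(aF)+\arg(1-F)]+O(r)=\int\arg(\lambda-b)\,d\rho_n+O(r). \tag{6}
$$

To see the second equality, regard

$$
\operatorname{tr}\log(A-b-na)+n[aF+\log(1-F)]-\int\log(\lambda-b)\,d\rho_n
$$

as a function of $b\in\mathbb C^+$. Its derivative vanishes by (4), and it tends to zero as $b\to i\infty$.

Finally, as in Pleijel's [23] formula, we use the elementary bound

$$
\Big|\pi1_{\{\lambda<E\}}+\arg(\lambda-b)+\eta\operatorname{Re}\frac1{\lambda-b}\Big|\le C\eta\operatorname{Im}\frac1{\lambda-b},\qquad\lambda\in\mathbb R.
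$$

Integrate it against $\rho_n$ and against the counting measure of $B_n$. By (6) and $|\delta_n|\le\Lambda$, the two counts differ by $O(r+\Lambda+M)$. □

Inside a gap, the error in Proposition 1 can be removed altogether.

PROPOSITION 2. *Let $r\ge\log(n+1)$. With probability at least $1-Cn^2e^{-r}$, the following hold for all $x>0$:*

(a) *$|N(x)-n\mu(x,\infty)|\le Cr$;*

(b) *$N(x)=\kappa(x)$ whenever $x\notin\operatorname{supp}\mu$ and $I_\mu(x)\ge Cr$.*

PROOF. It suffices to prove each statement for a fixed $x$, with failure probability $Cne^{-r}$. Indeed, we can divide the points $x$ into at most $n+1$ groups according to $\lfloor n\mu(x,\infty)\rfloor$ or $\kappa(x)$. Since $N$ is monotone, the events that it lies above a given level are nested, and so are the events that it lies below a given level.

Fix $x$ and take $A=nx\Sigma^{-1}$. Statement (a) follows from Proposition 1 and Lemma 1(ii). We prove (b) in four steps. We choose an integer $M\asymp r$ first, then a large constant $Q$, and then assume that $I=I_\mu(x)$ exceeds a sufficiently large multiple of $r$. Implied constants do not depend on $Q$.

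*Step 1. Real characteristics.* Put $d=\operatorname{dist}(x,\operatorname{supp}\mu)$, $m_0=m(x)$ and $\sigma^2=|m'(x)|$, so that $m_0^2\le\sigma^2\le d^{-2}$. On $(x-d,x+d)$, the function $m$ has no zero and $m'\le-\sigma^2/4$. Hence $|m_0|\ge\sigma^2d/4$.

For small complex $\tau$, write $m=m(x-\tau)$ and define

$$
a(\tau)=\frac{xm}{1+\tau m},\qquad b_t(\tau)=nxm-ta(\tau)=x\Big[(n-t)m+\frac{t\tau m^2}{1+\tau m}\Big].
$$

The equation $H(1/m)=x-\tau$ says that $f(nxm)=1-1/a(\tau)$. Put

$$
a_0=xm_0,\qquad\gamma=m_0^2/\sigma^2\le1,\qquad L_t=n-t+n\gamma,\qquad D_t=x\sigma^2dL_t.
$$

We have $dm/d\tau=\sigma^2(1+O(|\tau|/d))$, $m=m_0(1+O(|\tau|/d))$ and $\tau m=O(|\tau|/d)$. Let $\varrho$ be a sufficiently small absolute multiple of $d$. For $|\tau|\le4\varrho$,

$$
|a/a_0-1|\le\tfrac12,\qquad|a'|\le Cx\sigma^2,\qquad\Big|\frac{b_t'}{x\sigma^2(n-t+t\gamma)}-1\Big|\le\tfrac12.
$$

Thus $b_t$ is injective on this disc and maps its upper half into $\mathbb C^+$. Uniqueness in (4) gives $F_t(b_t(\tau))=1-1/a(\tau)$. This is real for real $\tau$, so $\rho_t$ has no mass on $b_t((-4\varrho,4\varrho))$. For real $\tau$ in this range,

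$$
b_t'\asymp\frac{D_t}d,\qquad a_0^2F_t'(b_t(\tau))\le\frac C{L_t},\qquad L_t\ge L_n\ge\frac I{16},\qquad\frac{|a_0|}{D_t}=\frac{\sqrt{L_n/I}}{L_t}\le\frac1{\sqrt{IL_t}}. \tag{7}
$$

Let $k_t=N_0(b_0(0))+t1_{\{a_0<0\}}$. Then $k_n=\kappa(x)$ and $b_n(0)=0$. We must show that $N_n(0)=k_n$.

*Step 2. Near and far eigenvalues.* Call an eigenvalue of $B_t$ *near* if it lies in $W_t=[b_t(-3\varrho),b_t(3\varrho))$, and *far* otherwise. Put $e_t(E)=N_t(E)-\rho_t(-\infty,E)$. Let $\Omega_t\in\mathcal F_t$ be the event that $|e_t|\le M$ at both ends of $W_t$ and

$$
\int|e_t(E)|\frac{D_t\,dE}{D_t^2+(E-b_t(0))^2}\le M.
$$

Proposition 1 implies $\|e_t(E)\|_{L^r}\le Cr$ off the atoms of $\rho_t$. By the inequalities of Minkowski and Markov, we can choose $M\asymp r$, $M\ge r$, so that $\Pr(\Omega_t^c)\le3e^{-r}$.

On $\Omega_t$ there are at most $2M$ near eigenvalues. Let $\Gamma_t(b)$ equal $(B_t-b)^{-1}$ on the far eigenvectors and zero on the near ones. For $b\in b_t([-2\varrho,2\varrho])$, integration by parts outside $W_t$ gives

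$$
\|\Gamma_t(b)\|\le\frac C{D_t},\qquad\operatorname{tr}\Gamma_t(b)=F_t(b)+O\Big(\frac M{D_t}\Big),\qquad\operatorname{tr}\Gamma_t(b)^2=F_t'(b)+O\Big(\frac M{D_t^2}\Big). \tag{8}
$$

Put $q_t(b)=y_{t+1}^*\Gamma_t(b)y_{t+1}$. It is nondecreasing in $b$.

We divide time into blocks. A block that starts at $t_0$, with $L=L_{t_0}$, ends at $t_1=\min(n,t_0+\lceil L/Q\rceil)$. It has a label $\tau$ and a width

$$
\Delta=Qd\sqrt{\frac{ML_n}{IL}}.
$$

The first label is $\varrho$, and the next block has label $\tau-\Delta$. From one block to the next, $L$ is multiplied by at most $1-1/Q$. The widths therefore sum to at most $2Q^2d\sqrt{M/I}\le\varrho/2$.

Fix a block and let $\mathcal U_t=b_t([\tau-\Delta,\tau+\Delta])$. Within the block $L_t\asymp L$. By (7), $\mathcal U_t$ extends a distance of order $Q|a_0|\sqrt{ML}$ on each side of $b_t(\tau)$, and $\mathcal U_{t+1}\subset b_t([-2\varrho,2\varrho])$. For $b\in\mathcal U_{t+1}$, write

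$$
1-q_t(b)=\frac{1-\omega_t(b)}{a(\tau)},\qquad\omega_t(b)=a(\tau)\big[q_t(b)-F_t(b_t(\tau))\big].
$$

By (7) and (8), on $\Omega_t$ the conditional mean of $\omega_t(b)$ is $O(Q\sqrt{M/L})$. The matrix $a(\tau)\Gamma_t(b)$ has Frobenius norm $O(L^{-1/2})$ and operator norm $O(1/I)$. Apply (3) at both ends of $\mathcal U_{t+1}$ and use monotonicity. Except with probability $Ce^{-r}$, the event $\Omega_t$ occurs and

$$
|\omega_t(b)|\le1/2\quad\text{for all }b\in\mathcal U_{t+1}. \tag{9}
$$

*Step 3. An auxiliary matrix.* Within the block, define Hermitian $2M\times2M$ matrices $V_t$, starting from the scalar matrix $V_{t_0}=b_{t_0}(\tau)$. Denote the eigenvalues of $B_t$ and $V_t$, in increasing order, by $\beta_i(t)$ and $\nu_i(t)$, with $\beta_i=\infty$ for $i>p$. Off $\Omega_t$, put $V_{t+1}=V_t-a(\tau)$. On $\Omega_t$, put

$$
V_{t+1}=V_t-\hat a_tzz^*,
$$

where $\hat a_t$ and $z$ are defined as follows.

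Let $b^+$ be the right end of $\mathcal U_{t+1}$. Set $\hat a_t=1/(1-q_t(b^+))$ if $|\omega_t(b^+)|\le1/2$, and $\hat a_t=a(\tau)$ otherwise. Suppose that $j\le2M$ near eigenvalues of $B_t$ have index larger than $k_t$. In an ordered eigenbasis of $V_t$, the first $j$ coordinates of $z$ are the coordinates of $y_{t+1}$ along the corresponding ordered eigenvectors of $B_t$. The other coordinates are new independent standard Gaussians, which we add to the filtration.

For a fixed unit vector $e$, the variable $|e^*z|^2$ has conditional mean one and bounded $\psi_1$ norm. Also $|\hat a_t|\le C|a_0|$ and $|\hat a_t-a(\tau)|\le C|a_0\omega_t(b^+)|$. By the Cauchy–Schwarz inequality,

$$
E\big[\hat a_t|e^*z|^2\mid\mathcal F_t\big]=a(\tau)+O\big(Q|a_0|\sqrt{M/L}\big).
$$

The block has at most $2L/Q$ steps. Apply Bernstein's inequality, with $CM$ in place of $r$, to each vector of a $1/4$-net of the unit sphere having at most $9^{4M}$ points. Except with probability $Ce^{-r}$,

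$$
\|V_t-b_t(\tau)\|\le C|a_0|\sqrt{ML},\qquad t_0\le t\le t_1.
$$

We choose $Q$ so large that this places the spectrum of $V_t$ inside $\mathcal U_t$.

*Step 4. Comparison.* Work on the intersection of the above events, whose complement has probability at most $Cne^{-r}$. Suppose that $\beta_{k_{t_0}+1}(t_0)\ge b_{t_0}(\tau)$. We claim that, throughout the block,

$$
\beta_{k_t+i}(t)\ge\nu_i(t),\qquad1\le i\le2M. \tag{10}
$$

Assume (10) at time $t$. The near eigenvalues used in Step 3 are then $\beta_{k_t+1},\dots,\beta_{k_t+j}$. The remaining near eigenvalues, together with those below $W_t$, number at most $k_t$.

Let $b\in\mathcal U_{t+1}$, and write $B_{t+1}-b$ in the eigenbasis of $B_t$. Delete the rows and columns of the remaining near eigenvalues. Each deletion loses at most one negative eigenvalue. In the far block, the rank one subtraction multiplies the determinant by $1-q_t(b)$. By (9), it creates a new negative eigenvalue exactly when $a_0<0$. The Schur complement of the far block is

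$$
\operatorname{diag}(\beta_{k_t+1},\dots,\beta_{k_t+j})-b-\frac{z'z'^*}{1-q_t(b)},
$$

where $z'$ consists of the first $j$ coordinates of $z$. Since $1/(1-q_t(b))\le\hat a_t$, (10) shows that this matrix dominates a principal submatrix of $V_{t+1}-b$. Additivity of inertia now gives

$$
N_{t+1}(b)\le k_{t+1}+\#\{i:\nu_i(t+1)<b\}.
$$

Taking $b=\nu_i(t+1)$ proves (10) at time $t+1$.

At the end of the block, $\beta_{k_{t_1}+1}(t_1)\ge b_{t_1}(\tau-\Delta)$, which is the hypothesis for the next block. The hypothesis holds for the first block because $A$ has no eigenvalue in $W_0$. Hence $\beta_{k_n+1}(n)\ge b_n(\varrho/2)>0$, and $N_n(0)\le k_n$.

For the opposite inequality, order eigenvalues decreasingly and count those above $b$, with $p-k_t$ in place of $k_t$. Start the labels at $-\varrho$ and increase them, and define $\hat a_t$ at the left end of $\mathcal U_{t+1}$. The far block now loses a positive eigenvalue exactly when $a_0<0$, and the Schur complement is dominated by a principal submatrix of $V_{t+1}-b$. The same induction shows that at most $p-k_n$ eigenvalues of $B_n$ exceed $b_n(-\varrho/2)<0$. Hence $N_n(0)\ge k_n$. □

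**3. A converse to Bai and Silverstein [5].** We now prove (1) in a form that permits an arbitrary low rank change of the data. Let $X=\Sigma^{1/2}Y+D$, where $D$ has rank at most $R$ and may depend on $Y$ in any way. The quantities $\lambda_i$, $s$ and $I$ refer to this $X$, while $N$ and $\mu$ keep their meaning from Section 2. Statement (1) is the case $R=0$.

PROPOSITION 3. *For all $p$, $n$, $\Sigma$ and $0<\alpha\le1/2$, the following holds with probability at least $1-\alpha$. For every $k\ge0$ with $k+R<n$ and every $x\in(\lambda_{k+1},\lambda_k)$ such that*

$$
I(x)\ge C\big(\log(n/\alpha)+R\big),
$$

*we have $s(x)>0$ and*

$$
\theta_{k+R+1}\le\theta_{k+R}^*<\frac1{s(x)}<\theta_{k-R}.
$$

PROOF. For each interval of indices $\mathcal J\subset\{1,\dots,2n\}$, possibly empty, let $\Sigma_{\mathcal J}$ be $\Sigma$ with the eigenvalues $\theta_j$, $j\in\mathcal J$, replaced by zero. Choose $r\asymp\log(n/\alpha)$ so that, with probability at least $1-\alpha$, Proposition 2 holds for all these matrices and the same $Y$. The rest of the argument is deterministic.

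By interlacing of singular values, $\#\{i:\lambda_i>y\}$ differs from $N(y)$ by at most $R$. Put $\Lambda=Cr+R$. Proposition 2(a) and integration by parts give

$$
|s(z)-m(z)|\le\frac{\pi\Lambda}{n\operatorname{Im}z},\qquad|s'(z)-m'(z)|\le\frac{4\Lambda}{n(\operatorname{Im}z)^2},\qquad z\in\mathbb C^+. \tag{11}
$$

Let $\varepsilon$ be a small constant, on which implied constants do not depend, and suppose that $I(x)\ge\Lambda/\varepsilon^3$. Put $d=\min_i|x-\lambda_i|$ and $S=d|s'(x)|$. Since $k<n$, we have $d\le x$. On $[x-d/2,x+d/2]$, the function $s$ is decreasing and $4/9\le s'/s'(x)\le4$.

Consider any point $y$ of this interval with $|s(y)|\ge S/20$. Set

$$
\eta=\varepsilon d,\qquad z=y+i\eta,\qquad\gamma=\frac{s(y)^2}{|s'(y)|},\qquad w=\frac1{m(z)}=u+ih.
$$

By (11) and Taylor's formula, $m(z)=s(y)+i\eta s'(y)(1+O(\varepsilon))$ and $m'(z)=s'(y)(1+O(\varepsilon))$. Since $\eta|s'(y)|=O(\varepsilon|s(y)|)$ and $H'(w)=-m(z)^2/m'(z)$, we obtain

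$$
h=\frac\eta\gamma(1+O(\varepsilon))=O(\varepsilon|u|),\qquad H'(w)=\gamma(1+O(\varepsilon)),\qquad\frac{n\gamma h^2}{u^2}\asymp\varepsilon^2I(x), \tag{12}
$$

and

$$
1/v=s(y)+O(\varepsilon S)\quad\text{for all real }v\text{ with }|v-u|\le5h. \tag{13}
$$

*Few population eigenvalues lie near $u$.* The definition of $H$ gives the identity

$$
\frac{2h^2}n\sum_j\frac{\theta_j^2}{|w-\theta_j|^4}=\operatorname{Re}H'(w)-\frac{\operatorname{Im}H(w)}h.
$$

Since $H(w)=z$, both terms on the right equal $\gamma(1+O(\varepsilon))$. Therefore

$$
\frac1n\sum_j\frac{\theta_j^2}{|w-\theta_j|^4}\le\frac{C\varepsilon\gamma}{h^2}. \tag{14}
$$

Let $\mathcal J=\{j\ge1:|\theta_j-u|<4h\}$. For such $j$, we have $|w-\theta_j|\le5h$ and $\theta_j\asymp|u|$. Thus

$$
\frac1n\sum_{j\in\mathcal J}\theta_j^2\le C\varepsilon\gamma h^2,\qquad|\mathcal J|\le C\varepsilon^3I(x)\le n. \tag{15}
$$

*Deleting them opens a gap.* Use a tilde for objects associated with $\Sigma_{\mathcal J}$. By (12) and (15),

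$$
\tilde H(w)=z+O(\varepsilon\eta),\qquad\tilde H'(w)=\gamma(1+O(\varepsilon)).
$$

On the disc $|v-u|\le2h$, we have $|v-\theta_j|\ge c|w-\theta_j|$ for $j\notin\mathcal J$. So (14) gives $|\tilde H'''|\le C\varepsilon\gamma/h^2$ there. Linear interpolation of $\tilde H'$ at $w$ and $\bar w$ shows that

$$
\tilde H'(v)=\gamma(1+O(\varepsilon))\quad\text{for }|v-u|\le2h. \tag{16}
$$

In particular, $y'=\tilde H(u)$ equals $y+O(\varepsilon\eta)$. It is positive and lies in the same sample gap as $x$, so

$$
|N(y')-k|\le R. \tag{17}
$$

By Lemma 1(iii), (12) and (16), $\tilde m(y')=1/u$ and $I_{\tilde\mu}(y')\ge c\varepsilon^2I(x)\ge c\Lambda/\varepsilon$. For small $\varepsilon$, this exceeds the threshold of Proposition 2(b).

*Restoring them.* If $s(y)<0$, then $u<0$ and $\mathcal J$ is empty. Proposition 2(b) gives $N(y')=n$, contrary to (17). Hence $s(y)>0$ and $u>0$.

Let $i=\#\{j\ge1:\theta_j\ge u+4h\}=\tilde\kappa(y')\le n$. By (15), $\mathcal J$ is an interval inside $\{1,\dots,2n\}$, so Proposition 2(b) gives $\tilde N(y')=i$. The matrix $Y^*(\Sigma-\Sigma_{\mathcal J})Y$ is positive semidefinite, of rank at most $|\mathcal J|$. Therefore $i\le N(y')\le i+|\mathcal J|$. Also, by (15) and (16),

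$$
\frac1n\sum_{j>i}\frac{\theta_j^2}{(u+5h-\theta_j)^2}\le1-\tilde H'(u)+C\varepsilon\gamma<1,
$$

so $\theta_i^*<u+5h$. Combining these facts with (17), we obtain

$$
\theta_{k+R}^*<u+5h,\qquad\theta_{k-R}>u-4h. \tag{18}
$$

It remains to choose $y$. The function $s$ decreases by at least $S/9$ on $[x+d/4,x+d/2]$, so one endpoint $y_+$ satisfies $|s(y_+)|\ge S/20$. We have shown that this forces $s(y_+)>0$. With $y_-=x-d/4$,

$$
s(y_-)-S/9\ge s(x)\ge s(y_+)+S/9.
$$

Apply the first inequality of (18) at $y_-$ and the second at $y_+$. For small $\varepsilon$, (13) yields

$$
\theta_{k+R}^*<\frac1{s(x)+S/10},\qquad\theta_{k-R}>\frac1{s(x)-S/10}. \tag{19}
$$

This proves the proposition. □

The same argument identifies which population gaps can be seen. Let $R=0$ and $1\le k<n$. Each term of $I(x)$ increases as $x$ moves toward the middle of $(\lambda_{k+1},\lambda_k)$, so the maximum over the gap is

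$$
I_k=\sum_{i=1}^n\Big(\frac{\lambda_k-\lambda_{k+1}}{\lambda_k+\lambda_{k+1}-2\lambda_i}\Big)^2.
$$

We put $I_k=0$ if $\lambda_k=\lambda_{k+1}$. For the population, let $J_k$ be the supremum of $nH'(u)h^2/u^2$ over the intervals $(u-h,u+h)\subset(\theta_{k+1},\theta_k)$ on which $H'>0$. We put $J_k=0$ if there is no such interval.

PROPOSITION 4. *Let $R=0$. With probability at least $1-\alpha$, every $1\le k<n$ with $\max(I_k,J_k)\ge C\log(n/\alpha)$ satisfies $cJ_k\le I_k\le J_k/c$.*

PROOF. We work on the event of Proposition 3. Suppose first that $I_k$ exceeds the threshold, and let $x$ be the middle of the gap. Run the preceding construction with $y=x$. By (13) and (19), $\theta_{k+1}<u-4h$ and $\theta_k>u+4h$. Thus $\tilde H=H$, and (12) and (16) give $J_k\ge c\varepsilon^2I_k$.

Suppose next that $J_k$ exceeds the threshold. Choose an admissible interval with $J=nH'(u)h^2/u^2\ge J_k/2$. The function $H$ is positive on it, because

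$$
\frac{H(v)}v\ge1-\frac1n\sum_{\theta_j>v}\frac{\theta_j}{\theta_j-v}\ge H'(v).
$$

Put $x=H(u)$ and $d=hH'(u)/2$, so that $nd^2|m'(x)|=J/4$. By Lemma 1(iii), each $y$ with $|y-x|\le d/2$ has $\kappa(y)=k$ and $I_\mu(y)\ge J/36$. Proposition 2(b) gives $\lambda_{k+1}\le x-d/2$ and $\lambda_k>x+d/2$. Finally, by (11),

$$
|s'(x)|\ge\frac{|\operatorname{Im}s(x+id)|}d\ge\frac{|m'(x)|}2-\frac{\pi\Lambda}{nd^2}.
$$

Hence $I_k\ge I(x)\ge(J/8-\pi\Lambda)/4\ge J/64$. □

The order $\log n$ in Proposition 3 is necessary, even for Gaussian data and $\alpha=1/2$. An example is given in the Appendix.

**4. Application.** Consider the approximate factor model

$$
X=\Phi\Psi+\Sigma^{1/2}Y,
$$

where $\Phi$ is a $p\times k_0$ matrix of loadings, $\Psi$ is a $k_0\times n$ matrix of factors, and $Y$ satisfies (2). We assume nothing about $\Phi$ and $\Psi$. The factors may be weak, heavy tailed, nonstationary or dependent on the noise. As in [21], we take an a priori bound $k_0\le k_{\max}$, with $2k_{\max}<n$.

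To identify $k_0$, we require that the largest idiosyncratic eigenvalue not itself be a detectable factor:

$$
\theta_1\le\theta_{2k_{\max}}^*. \tag{20}
$$

For large $n$ and $k_{\max}=o(n)$, this follows from the condition $\theta_1\le(1-\delta)\theta_0^*$, with $\delta>0$ fixed, that is used in [15, 21]. Indeed, that condition gives

$$
\frac1n\sum_{j>2k_{\max}}\frac{\theta_j^2}{(\theta_1-\theta_j)^2}\ge(1-\delta)^{-2}\Big(1-\frac{2k_{\max}}{n\delta^2}\Big)>1.
$$

Given a threshold $T$, let $\hat k$ be the largest $k\le k_{\max}$ with $I_k\ge T$, or zero if there is none.

COROLLARY 1. *Assume (20) and $T\ge C(\log(n/\alpha)+k_{\max})$. Then $\{\hat k,\dots,k_{\max}\}$ contains $k_0$ with probability at least $1-\alpha$.*

PROOF. Apply Proposition 3 with $R=k_0$. If $\hat k>k_0$, then $\theta_1\ge\theta_{\hat k-k_0}>\theta_{\hat k+k_0}^*\ge\theta_{2k_{\max}}^*$, contrary to (20). □

In the next two statements, $X=\Sigma^{1/2}Y$, so that $\Sigma$ is the covariance of the whole observation, and $T\ge C\log(n/\alpha)$. This includes the factor model when the factors and the noise jointly satisfy (2) and the loadings are nonrandom.

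COROLLARY 2. *Let $0<\delta\le1$, $\theta_k>0$ and $\theta_k\ge(1+\delta)\theta_k^*$. If $n\delta^3\ge C(k+T)$, then $I_k\ge T$ with probability at least $1-\alpha$.*

PROOF. Put $w_0=\theta_k/(1+\delta)\ge\theta_k^*$. For $1+\delta/4\le w/w_0\le1+3\delta/4$,

$$
1-H'(w)\le(1+\delta/4)^{-2}+\frac{64k}{n\delta^2}\le1-\frac\delta8.
$$

Thus $J_k\ge n\delta^3/288$, and Proposition 4 applies. □

So, for fixed $k_{\max}$ and $\alpha$, the procedure finds all factors that exceed the phase transition by a sufficiently large relative margin of order $(\log n/n)^{1/3}$. Up to the logarithm, this is the critical window of [6]. A spike at a fixed distance below the transition in white Gaussian noise cannot be detected consistently by any test based on the eigenvalues [22].

We also obtain simultaneous confidence intervals for the strengths of the isolated factors. They remain valid when the factors are selected after looking at the scree plot.

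COROLLARY 3. *For a simple eigenvalue $\lambda_k$, put $v_k^2=\sum_{i\ne k}(\lambda_k-\lambda_i)^{-2}$. With probability at least $1-\alpha$, every $k<n$ with $v_k\min_{i\ne k}|\lambda_k-\lambda_i|\ge4\sqrt T$ satisfies*

$$
\Big|\frac1{\theta_k}-\frac1n\sum_{i\ne k}\frac1{\lambda_k-\lambda_i}\Big|\le\frac{5\sqrt T\,v_k}n.
$$

PROOF. Let $e=2\sqrt T/v_k$ and $x_\pm=\lambda_k\pm e$. Then $I(x_\pm)\ge4e^2v_k^2/9\ge T$, so (1) gives $s(x_+)<1/\theta_k<s(x_-)$. Both $s(x_\pm)$ are within $(1/e+2ev_k^2)/n$ of the sum in the statement. □

**5. Conclusion.** We have shown that the scree test is valid for every covariance matrix and every pair $(p,n)$, provided that a break is measured by the index $I_k$. A break with index above $C\log(n/\alpha)$ certifies exactly $k$ population eigenvalues above an observable level, and every population gap with a comparably large index produces such a break. The resulting confidence set for the number of factors needs neither Gaussian independent noise, strong factors, a regular edge nor a passage to the limit.

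Two limitations remain. First, we have not computed the constant $C$. Any threshold with $T/(\log n+k_{\max})\to\infty$ is asymptotically valid without knowledge of it, but a sharp constant would be useful in samples as small as that of [21]. Second, (2) requires light tails and a constant conditional covariance. Heavy tails and changing volatility can create outliers of their own, and our results allow for them only through the low rank term $D$.

## APPENDIX

PROOF OF LEMMA 1. (i) Let $z\to x$ in the equation $H(1/m(z))=z$. Since $H$ tends to infinity at infinity and at each $\theta_j$, we get $m(x)\ne0$ and $H(1/m(x))=x$. Differentiation gives $H'(1/m(x))=m(x)^2/|m'(x)|>0$. If $m(x)>0$, each $\theta_j>1/m(x)$ subtracts more than $1/n$ from $H'$, so $\kappa(x)<n$.

(ii) An atom of $\rho_n$ at zero would give $|F_n(i\eta)|\to\infty$ as $\eta\downarrow0$. Then (4) would give $F_n(i\eta)\to\operatorname{tr}A^{-1}$, which is impossible. Similarly, an atom of $\mu$ at $x$ would give $x=H(0)=0$. By the law of inertia, the number of negative eigenvalues of $A\otimes\mathrm{Id}_\ell-Y_\ell Y_\ell^*/\ell$ equals the number of eigenvalues of $Y_\ell^*(\Sigma\otimes\mathrm{Id}_\ell)Y_\ell/(n\ell)$ above $x$. Divide by $\ell$ and pass to the limit.

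(iii) For $v\in U$ and $\eta>0$, we have $\operatorname{Im}H(v+i\eta)\ge\eta H'(v)>0$. By uniqueness, $m(H(v+i\eta))=1/(v+i\eta)$. As $H$ is locally invertible, $m$ has continuous real boundary values on $H(U)$, so $\mu(H(U))=0$. The function $H'$ is concave and positive on $U$, so its integral over either half of $U$ is at least $hH'(u)/2$. Finally, $|m'(H(u))|=1/(u^2H'(u))$. □

**Necessity of the logarithm.** Let $Y$ be real standard Gaussian, $p=\lfloor n/2\rfloor$ and $\Sigma=\operatorname{diag}(\epsilon,\epsilon^2,\dots,\epsilon^p)$. Let $\epsilon\to0$ with $Y$ fixed. By the Cauchy–Binet formula, $n\lambda_j/\theta_j$ converges to the squared distance from the $j$th row of $Y$ to the span of the preceding rows. These limits are independent $\chi^2_{n-j+1}$ variables.

Put $\delta=c(\log n/n)^{1/2}$. For small $c$ and large $n$, each limit exceeds $(n-j+1)/(1-\delta)$ with probability at least $n^{-1/2}$. With probability tending to one, this happens for some $j\le p$. At $x=(1-\delta)\lambda_j$, as $\epsilon\to0$,

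$$
nxs(x)\to n-j-\frac{1-\delta}\delta\in(0,n-j),\qquad I(x)\to1+\frac{(n-j)\delta^2}{(1-\delta)^2}>\frac{c^2}2\log n.
$$

Hence, for large $n$ and sufficiently small $\epsilon$, with probability above $1/2$ there are $j$ and $x\in(\lambda_{j+1},\lambda_j)$ with $I(x)\ge(c^2/2)\log n$ and $1/s(x)>\theta_j$. At this point the conclusion of (1) fails.
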